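# When Oscillatory Universes Inflate: Exact Criteria and a Minimum Size in Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition from oscillations to inflation in closed loop quantum cosmology is studied without slow-roll or numerical approximations, for both inverse-volume and holonomy corrections. Two monotonic quantities confine the end of the cycles to an interval of energies that is independent of the shape of the potential. Under explicit slope conditions, every solution of the inverse-volume model with an unbounded potential then inflates, for at least three quarters of the slow-roll number of e-folds, less three. With holonomy corrections the same holds for almost every solution that leaves the cycles on a sub-Planckian plateau. For the Starobinsky potential of height $V_0$, the smallest bounce volume from which inflation can be reached scales as $(\rho_c/V_0)^{3/8}$, where $\rho_c$ is the critical density. Below an explicit multiple of this volume the universe cycles forever, whatever the initial state of the field. The exponent is sharp.

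## I. Introduction

Closed universes that expand and collapse repeatedly have been discussed since Tolman [1]. A scalar field can make their cycles grow [2], and loop quantum cosmology (LQC) supplies a non-singular bounce [3]. Lidsey, Mulryne, Nunes and Tavakol [4] proposed that such cycles carry an inflaton up its potential until slow-roll inflation begins. The energy scale of the transition was estimated in Refs. [5, 6]. Ref. [6] also classified the static solutions and remarked that a low plateau is unlikely to end the oscillations.

Later work has used the holonomy-corrected equations of Ref. [7]. Inflation after a sequence of cycles was found for the quadratic potential by Dupuy and Singh [8], and for the Starobinsky potential by Gordon, Li and Singh [9]. Some Starobinsky data did not inflate during the integration, which motivated the addition of dissipation [10]. These studies rely on numerical solutions or approximate arguments. They do not decide whether inflation must follow the cycles, or whether an apparent failure is only a delay.

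Our aim is to answer these questions from the full effective equations. We first locate the end of the cycles, and find that the estimate of Refs. [5, 6] is the classical limit of an exact lower bound (Theorem 1). We then prove that inflation follows and bound its duration (Theorem 2). Finally, we determine up to a constant factor the smallest universe that can reach Starobinsky inflation (Theorem 3).

## II. Effective Equations for a Closed Universe

We absorb $\sqrt{8\pi G/3}$ into the field $\phi$, and $8\pi G/3$ into all densities. Both models then take the form

$$K(b)=\rho-R(a),\qquad \rho=X+V(\phi),\qquad X=\tfrac12 g(a)p^2, \tag{1}$$

$$H\equiv\frac{\dot a}{a}=\frac12\frac{dK}{db},\qquad \dot b=\frac{\nu R-nX}{2},\qquad \dot\phi=a^3gp,\qquad \dot p=-a^3V'. \tag{2}$$

Here $g=D/a^6$, $n=-d\ln g/d\ln a$ and $\nu=-d\ln R/d\ln a$. The equations are invariant under $(t,b,p)\to(-t,-b,-p)$, and they imply

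$$d(p^2)=-2\,dV/g,\qquad \dot\rho=-nHX. \tag{3}$$

*The inverse-volume model* [3, 4] has $K=b^2$, $R=a^{-2}$ and $D=q^{3/2}S^6$, where

$$S(q)=\tfrac{8}{77}\left[(7-4q)(q+1)^{7/4}+(7+4q)\,{\rm sgn}(q-1)|q-1|^{7/4}\right].$$

Here $q=(a/a_*)^2$ and $a_*^2=\gamma j\,l_{\rm Pl}^2/3$, with $\gamma$ the Barbero–Immirzi parameter and $j$ the quantization parameter.

*The holonomy model* [7, 9] has $D=1$ and

$$K=\rho_c\sin^2\frac{b}{\sqrt{\rho_c}},\qquad R=\frac1{a^2}+\rho_c(\mu^2-\sin^2\mu),\qquad \mu=\frac1{\gamma a\sqrt{\rho_c}}.$$

For this model we set $a_*=0$. We have $R\le\Gamma/a^2$ with $\Gamma=1+\gamma^{-2}$. Since $|H|\le\sqrt{\rho_c}/2$ and $\rho\le\rho_c+R$, solutions with $V\ge0$ exist for all time. The identity $(\nu-2)R=2\rho_c\sin\mu\,(\sin\mu-\mu\cos\mu)$ shows that $\nu\to2$ as $\mu\to0$. It also gives $\nu\ge2$ for $\mu\le\pi$, a range that includes $R\le\rho_c/4$.

In both models $R$ decreases with $a$, $R\ge a^{-2}$, and $H^2\le K<\rho$.

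We need some properties of the inverse-volume factor, for which we set $a_*=1$. For $q\ge1$, integration by parts gives

$$D^{1/6}=\tfrac34\int_{-1}^1(1-s^2)(1+s/q)^{-1/4}ds .$$

This is a series in $q^{-2}$ with positive coefficients and leading term 1. Hence $\ln D$ is decreasing and convex in $\ln a$. Direct evaluation gives $D(1)=1.327\ldots$ and $n(1)=17/2$, so

$$1<D<\tfrac43,\qquad n\text{ decreases from }\tfrac{17}2\text{ to }6\qquad(a\ge a_*). \tag{4}$$

For $q<1$ we have $n=3-12qS_q/S$, $S(0)=0$ and

$$S_q=\tfrac27\left[(3-4q)(1+q)^{3/4}+(3+4q)(1-q)^{3/4}\right], \tag{5}$$

$$S_{qq}=-\tfrac12\left[(1+4q)(1+q)^{-1/4}+(4q-1)(1-q)^{-1/4}\right].$$

On $(0,\frac12]$, Eq. (5) places $\frac72S_q$ between $6-3q-4q^2$ and $6+3q-4q^2$. Thus $1\le S_q\le2$, so $n\le-3$ and $g$ is increasing. On $[\frac12,1]$ the function $S$ is concave, and its tangent at $q=\frac34$ gives $S<0.57+0.61q\le1.18\,q^{1/4}$. Together with Eq. (4), this proves

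$$g<3/a_*^6\quad\text{for all }a. \tag{6}$$

Finally, $S$ satisfies $(1-q^2)S_{qq}+\frac32qS_q+\frac{11}{16}S=0$, which yields

$$q\,n_q=\frac{(n-3)(n+9)}{12}+\frac{3q^2(17-2n)}{4(1-q^2)} . \tag{7}$$

## III. Oscillations with a Constant Potential

The constraint (1) can be written as

$$K=\tfrac12g\,[p^2-W(a,V)],\qquad W=2(R-V)/g .$$

The universe is therefore restricted to $W\le p^2$. The sign of $W_a$ is that of $n(R-V)-\nu R$. For $a>a_*$ this is the sign of $\Phi(a)-V$, where

$$\Phi=R\,(1-\nu/n).$$

*Holonomy model.* With $s=2\mu$,

$$\frac{1}{\rho_c}\frac{d\Phi}{d\mu}=\frac43\gamma^2\mu+\frac{s(4+\cos s)-5\sin s}{6}\ \ge\ \frac43\gamma^2\mu ,$$

because $3\sin s\le s(2+\cos s)$ and $\sin s\le s$. Hence $\Phi$ decreases with $a$ from $V_c\equiv\infty$ to zero. Moreover $\Phi\ge2/(3a^2)$, and in particular $\nu<6$.

*Inverse-volume model.* By Eq. (4), $\Phi$ decreases on $a\ge a_*$ from $V_c\equiv13/(17a_*^2)$ to zero. This critical value and the phase portrait were given in Ref. [6]. We include a proof of the behaviour at $a<a_*$, since it is needed below.

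Set $a_*=1$ and let $0\le V\le V_c$. The sign of $W_a$ is that of $F=n(1-Vq)-2$, which is negative for $q\le\frac12$. At a zero of $F$ in $(\frac12,1)$ we have $2\le n\le n_1\equiv34/(17-13q)$, and Eq. (7) gives

$$6nqF_q=\frac{9q^2(17-2n)}{1-q^2}-(5n^2-18n+27).$$

The right side is concave in $n$ and is at least $39-11$ at $n=2$. At $n=n_1$, after division by $n_1$, it equals

$$\frac{117q^2}{2(1+q)}-\left[\frac{170}{17-13q}-18+\frac{27(17-13q)}{34}\right].$$

The first term lies above its tangent at $q=1$, which takes the values $7.31\ldots$ and $29.25$ at $q=\frac12$ and $q=1$. The bracket is convex, with values $6.52\ldots$ and $27.67\ldots$ at those points. Thus $F_q>0$ at every zero.

For $V<V_c$ we have $F(1)>0$, so there is exactly one zero. For $V=V_c$, Eq. (5) gives $n=\frac{17}2-c(1-q)^{3/4}+O(1-q)$ with $c>0$. Then $F$ is negative just below $q=1$, and hence on all of $(0,1)$. In particular, $n\le17/2$ at every radius.

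*The trapped region.* In both models, for $0<V<V_c$, the function $W$ has a single local maximum, at the Einstein static radius $a_s(V)=\Phi^{-1}(V)$. The only other critical point is a minimum at $a<a_*$ in the inverse-volume model. Define

$$P(V)^2=W(a_s,V),\qquad Q=|p|/P(V),$$

with $a_s=P=\infty$ at $V=0$. Since $d(P^2)/dV=-2/g(a_s)$, the function $P$ is decreasing. In the classical limit $P=\kappa/V$, where $\kappa=(2/3)^{3/2}$.

We call a state *trapped* if $V<V_c$, $a<a_s$ and $Q<1$. Its *turnaround radius* $A$ is the largest root of $W=p^2$ below $a_s$, and $a\le A$. Whenever $a<a_s$,

$$X\ge R(a)-V>R(a_s)-V\equiv X_s=\frac{\nu V}{n-\nu}\bigg|_{a_s}. \tag{8}$$

A trapped state therefore has $R>V$ and $p\ne0$. It also has $X>4V/13$, provided that $V\le\rho_c/4$ in the holonomy model.

## IV. Self-Interacting Field and the Onset of Inflation

Let $V$ be $C^2$, with $V(0)=0$ and $V'>0$ for $\phi>0$.

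We first note that *a field which climbs forever tends to infinity*. If it had a finite limit, the equation for $p$ would give $\int a^3dt<\infty$. Since $H$ is bounded, this forces $a\to0$ and hence $X\to\infty$. That contradicts Eq. (6) in the inverse-volume model, and contradicts the convergence of $\phi$ in the holonomy model.

*The end of the cycles.* Eqs. (3) and (8) give

$$\frac{d\ln Q}{dV}=\frac1{2X_s}-\frac1{2X}>0\qquad(a<a_s). \tag{9}$$

The constraint allows $a=a_s$ only if $Q\ge1$. A trapped solution therefore remains trapped while $V$ falls. By time reversal, an untrapped solution cannot become trapped while $V$ rises.

For a trapped state with $A>a_*$, differentiating $W(A,V)=p^2$ gives

$$W_a(A,V)\,\frac{dA}{dV}=\frac2{g(A)}-\frac2{g(a)}\ge0. \tag{10}$$

The sign follows from $\frac12g(a)p^2\ge R(a)-V\ge R(A)-V=\frac12g(A)p^2$. As the field climbs, $p$ decreases while $A$ increases.

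Suppose the field starts at $\phi=0$ with momentum $p_0>0$ and turnaround radius $A_0$. Define

$$P(V_-)=p_0,\qquad V_+=\Phi(\max\{A_0,a_*\}). \tag{11}$$

The first equation always has a solution. In the holonomy model $P\to0$ as $V\to\infty$. In the inverse-volume model $P(V_c)^2=W(a_*,V_c)<\min_aW(a,0)\le p_0^2$, because $W(a,V_c)$ decreases with $a$.

Since $p<p_0$, the solution is trapped for $V\le V_-$. Conversely, a trapped solution has $V<V_c$ and, if $A_0>a_*$, also $A_0\le A<a_s(V)$. Hence it has $V<V_+$.

If $V_\infty\equiv\sup V\le V_-$, the limit of $p$ is strictly below $P(V_\infty)$. In the holonomy model $A$ then has a limit $A_\infty<a_s(V_\infty)$, and $\dot b\le3[V_\infty-\Phi(A_\infty)]<0$. Thus $b\to-\infty$ and there are infinitely many bounces. We have shown the following.

**Theorem 1.** *If $\sup V\le V_-$, the solution is trapped forever. If $\sup V>V_+$, it leaves the trapped region in finite time, at a potential in $(V_-,V_+]$, and does not return while the field climbs.*

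When $A_0$ is large compared with the quantum scale, this interval becomes

$$\frac{2}{3\sqrt3\,A_0^2}<V\le\frac{2}{3A_0^2}.$$

Its lower end, $\kappa/p_0$, is the estimate of Refs. [5, 6].

Leaving the trapped region does not by itself imply inflation, since the field might stop during a collapse. To exclude this we study a field released from rest. We assume

$$V'/V\le\lambda(\phi)\le1\quad\text{for }\phi\ge\phi_e, \tag{12}$$

where $\lambda$ is continuous and non-increasing. The usual slow-roll parameter is $(V'/V)^2/6$ in our units. In the inverse-volume model we also assume

$$V'/V\le\tfrac15\quad\text{wherever }V\ge V_c. \tag{13}$$

*Descent at $a\ge a_*$.* Let $\phi\ge\phi_e$ and $p\le0$. In the holonomy model let $\rho\le\rho_c/4$, which is preserved during expansion. Put $\eta=(1-K/\rho_c)^{1/2}$ in that model and $\eta=1$ in the other. Define

$$h=\frac{H}{\eta\sqrt V},\quad w=\sqrt{\frac{2X}{V}},\quad r=\frac RV,\quad \chi=\frac{\sqrt D}{\eta},\quad \Lambda=\chi\frac{V'}{V},\quad d\tau=\eta\sqrt V\,dt .$$

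Then $\Lambda\le\chi<2/\sqrt3$, the constraint is $h^2+r=1+w^2/2$, and Eq. (2) with $\nu\ge2$ gives

$$w_\tau=-\frac n2hw+\Lambda\Big(1+\frac{w^2}2\Big),\qquad h_\tau\ge1-h^2-\frac{n-2}4w^2+\frac{\Lambda wh}2 . \tag{14}$$

For $h>0$, let $\xi=w/h$ and let $N$ count e-folds. Since $n\ge6$, we find for $r\le1$ that

$$h^2\frac{d\xi}{dN}\le\Lambda-\xi(3-2r),\qquad \frac{d\ln r}{dN}=-\nu+\Lambda\xi,\qquad \frac{d\phi}{dN}=-\chi\xi . \tag{15}$$

Consider the region

$$\mathcal D=\{a\ge a_*,\ h>0,\ \xi\le2/\sqrt3,\ w^2\le3/5\}.$$

In it $1-r=h^2(1-\xi^2/2)>0$ and $d\ln r/dN\le-2/3$, so $h^2\ge1-r$ stays away from zero. At $\xi=2/\sqrt3$, Eq. (15) makes $\xi$ decrease. At $w^2=3/5$, the bound $h\ge\sqrt3w/2$ gives $w_\tau\le(-2.7+2.6)/\sqrt3<0$. A solution in $\mathcal D$ therefore stays there until $\phi=\phi_e$. It arrives in finite time, because $\Lambda$ has a positive lower bound and so $w$ cannot tend to zero.

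The expansion in $\mathcal D$ is accelerated. In the inverse-volume model $\ddot a/a=V-(n/2-1)X\ge V/40$. In the holonomy model $\ddot a/a\ge(1-2K/\rho_c)(V-2X)>0$.

A field at rest with $h>0$ is in $\mathcal D$. One at rest with $h=0$ enters it immediately, since then $h_\tau\ge1$ and $w_\tau=\Lambda$.

To bound the duration, count $N$ from a moment of rest at $\phi_{\max}$ with $h>0$, and put $z=e^{-2N/3}\ge r$. Fix a later time and let $\ell$ be the value of $2\lambda/\sqrt3$ then, so that $\Lambda\le\ell$ at all intermediate times. Because $h^2\le3(1-r)$, the function $\bar\xi=\ell(1+2z)/3$ satisfies

$$h^2\frac{d\bar\xi}{dN}\ge-\tfrac43\ell z(1-r)\ge\ell-\bar\xi(3-2r).$$

Comparison with Eq. (15) gives $\xi\le\bar\xi$. Hence $|d\phi/dN|\le\frac49\lambda(1+2z)$ at every time, and integration yields

$$N\ \ge\ \frac94\int_{\phi_e}^{\phi_{\max}}\frac{d\phi}{\lambda}-3 . \tag{16}$$

The slow-roll formula is $3\int d\phi\,V/V'$.

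*Descent from $a<a_*$.* This case arises only in the inverse-volume model. Set $a_*=1$ and release the field at $V=V_1$, with either sign of $H$. The constraint gives $V_1>1$. Put $\omega^2=V_1/2$, and consider an interval $[0,T]$ on which $a\le1$, $V\ge V_c$ and $\ddot a\ge\omega^2a$. The maximum principle gives

$$a\le\frac{\cosh\omega(t-T/2)}{\cosh(\omega T/2)},\qquad\text{so}\qquad \int_0^Ta^3dt\le\frac{2\sqrt2}{3\omega}.$$

By Eq. (13), $p^2\le16V_1/225$. By Eqs. (3) and (6), both $X$ and $V_1-V$ are at most $8V_1/75$. Thus

$$V\ge\tfrac{67}{75}V_1>V_c,\qquad \ddot a/a\ge V-\tfrac{13}4X\ge\tfrac{41}{75}V_1>\omega^2 .$$

The assumed inequalities therefore persist until the universe expands through $a=1$. It does so in finite time, as $a^{-2}\le\rho$ keeps $\ddot a$ above a positive constant. At that time $w^2\le64/603<1/9$.

If $h\ge w$ then, the solution is in $\mathcal D$. Otherwise, measure $\tau$ from that moment. While $0\le h<w\le\frac12$ and $V\ge V_c$, Eq. (14) gives

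$$h_\tau\ge\tfrac{11}{32},\qquad w_\tau<0.26-3hw,\qquad (h-w)_\tau>\tfrac13 .$$

The value $w=\frac12$ cannot be reached before $\tau=0.64$. After that time $h\ge0.22$, so $w_\tau<0$ at $w=\frac12$. For $\tau\le1$, $\ln V$ falls by less than $0.116$, which keeps $V>V_c$. Hence $h=w$ before $\tau=1$, and the solution enters $\mathcal D$. The bound $w^2\le3/5$ has held throughout.

*Time reversal.* Suppose that at some instant

$$\phi\ge\phi_e,\qquad p>0,\qquad X>3V/10, \tag{17}$$

and that the field later stops, with $V\le\rho_c/4$ in the holonomy model. If $H\le0$ or $a<a_*$ at the first stop, the preceding results apply to the time-reversed solution. They give $X\le3V/10$ all the way back to $\phi_e$, contradicting Eq. (17). The field therefore stops with $H>0$ and $a\ge a_*$, that is, inside $\mathcal D$. This argument is a quantitative use of the familiar instability of potential-dominated collapse [11].

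*Whether the field stops.* In the inverse-volume model, Eqs. (3) and (6) give

$$V\le 3p_0^2/(2a_*^6) \tag{18}$$

during the ascent, so the field stops on any unbounded potential.

In the holonomy model, let $V_\infty\le\rho_c/4$ and consider an untrapped solution that climbs forever. Its radius is bounded above. Otherwise it would at some time be expanding with $R<V/2$ and $X<\rho_c/4$. Exponential expansion would then persist, and $\phi$ would converge. The radius is also bounded below, since either $a\ge a_s(V_\infty)$ or $p\ge P(V_\infty)$, while $X\le\rho_c+\Gamma/a^2$.

Next, $H$ cannot pass from positive to negative values. At $K=\rho_c$ we have $X>R$, so $\dot H=3X-\nu R/2>0$. At $K=0$ an untrapped state has $a\ge a_s$, so $\dot H=3(V-\Phi)\ge0$. In the case of equality $\ddot H=3\dot V>0$, and there is no change of sign.

Thus $a$ is eventually monotonic and converges. Then $K$ and $\dot b$ converge, and both $H$ and $\dot b$ must tend to zero. The limit is the Einstein static universe, with $a=a_s(V_\infty)$ and $Q=1$. It cannot be approached in expansion, for then $a<a_s(V)$, and $Q\ge1$ would be strictly increasing by Eq. (9). Such a solution therefore has $H\le0$ at all untrapped times.

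These solutions have zero Liouville measure. With $\phi$ as time and $v=a^3$, Eqs. (1) and (2) read $dv/d\phi=\frac32\partial_bp$ and $db/d\phi=-\frac32\partial_vp$, so the flow preserves $dv\,db$. The solutions that stay in a given disc for all $\phi\ge\phi_1$ occupy at most the area of that disc. Letting $\phi_1\to\infty$ and then shrinking the disc to the static point proves the claim.

To summarize:

**Theorem 2.** *Assume Eq. (12), and in the inverse-volume model also Eq. (13). Consider a solution that satisfies Eq. (17) at some instant. This is automatic for a start at $\phi=0$ if $V(\phi_e)\le V_-$ (and $V(\phi_e)\le\rho_c/4$ in the holonomy model).*

*(a) In the inverse-volume model with $V$ unbounded, the field stops during expansion. The universe then accelerates until $\phi=\phi_e$, and the number of e-folds obeys Eq. (16).*

*(b) In the holonomy model with $\sup V\le\rho_c/4$, the same holds if the solution is untrapped at that instant or later in the ascent. The only exceptions form a set of measure zero, and contract forever towards the Einstein static universe.*

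*(c) In the holonomy model with $\sup V>\rho_c/4$, either the same conclusion holds or the field climbs above $V=\rho_c/4$.*

## V. Parameter Space of Viable Models

*Quadratic potential.* We take the inverse-volume model with the values of Ref. [4], namely $V=m^2\phi^2/2$, $m=10^{-6}l_{\rm Pl}^{-1}$ and $\gamma\approx0.127$, and start at $\phi=0$. Then $\lambda=2/\phi$ and $\phi_e=2$, and Eq. (13) holds for $j\le3\times10^{11}$. Evaluating $W$ at $a^2=2/(3V)$ and using Eq. (4) gives

$$V_->\min\left\{\frac2{3a_*^2},\frac{\sqrt2}{3p_0}\right\}.$$

Whenever $V_-\ge2m^2$, Theorem 2 guarantees $N>9V_-/(8m^2)-21/4$.

For an initial bounce at $0.9a_*$ one has $p_0=1.17\ldots a_*^2$. With Eq. (18) we obtain

$$0.8<(ma_*\phi_{\max})^2<4.2,\qquad N>10^{13}/j-6 .$$

The displacement therefore scales as $j^{-1/2}$. Sixty e-folds are guaranteed for $j\le1.5\times10^{11}$, compared with the numerical threshold $5\times10^{11}$ reported in Ref. [4].

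More generally, the semi-classical bound in Eq. (12) of Ref. [4] implies $p_0<2a_*^3/(\sqrt\gamma\,l_{\rm Pl})$. For $j\le2\times10^7$, every initial condition obeying this inequality gives $N>10^{13}j^{-3/2}-6>100$.

*Starobinsky potential.* We now take the holonomy model with

$$V=V_0\big(1-e^{-\sqrt2\phi}\big)^2 ,$$

in units where $\rho_c=1$. Since $R\ge a^{-2}$, we have $P\ge\kappa/V$. By Theorem 1, a field sent from the minimum towards the plateau needs $p_0>\kappa/V_0$ to escape. A field on the steep side $\phi<0$, which we call the wall, can gain momentum first. We must determine how large this gain can be.

We use normalized variables of the kind familiar for exponential potentials [12]:

$$x=\frac{\dot\phi}{\sqrt{2\rho}},\quad \theta=\frac H{\sqrt\rho},\quad E=a^3\sqrt\rho,\quad k=1+\sqrt{V_0/V},\quad d\sigma=\sqrt\rho\,dt .$$

They satisfy $|\theta|\le1$, $a^2\le E$ and $|p|\le\sqrt2E$. On the wall,

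$$x_\sigma=(1-x^2)(2k-3\theta x),\qquad (\ln V)_\sigma=-4kx,\qquad (\ln a)_\sigma=\theta, \tag{19}$$

$$\dot E=3\theta a^3V,\qquad \dot p=2\sqrt2\,ka^3V. \tag{20}$$

*Small universes.* Assume $V_0\le(12\Gamma)^{-4}$ and put

$$E_0=V_0^{-3/8}/70,\qquad E_1=V_0^{-3/8}/27 .$$

Then $E_1V_0<10^{-3}$ and $E_1>\sqrt2\,\Gamma^{3/2}$. We follow an arbitrary state with $E\le E_0$.

Every state in $\mathcal T=\{a^2V<2/3,\ |p|V<\kappa\}$ is trapped, and the constraint allows $a^2V=2/3$ only if $|p|V\ge\kappa$. In $\mathcal T$ we have $X>1/(3a^2)>V/2$, and hence $a^6<|p|^3/\kappa$. By Eq. (3),

$$1/|p|-V/\kappa\quad\text{increases while }V\text{ falls}, \tag{21}$$

so a descending solution remains in $\mathcal T$. The evolution passes through the following stages, and may start in any of them.

*Stage 1: descent from the plateau.* If $\phi\ge0$, the initial state is in $\mathcal T$. If $p>0$ it is already in Stage 4. If $p<0$, Eq. (21) shows that it reaches $\phi=0$ with $E\le1.01E_0$.

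*Stage 2: ascent of the wall.* By Eq. (20), $E+3|p|/(2\sqrt2)$ does not increase. Hence $E\le\frac52(1.01E_0)<E_1$. The field must stop. Otherwise $\phi\to-\infty$, so eventually $\rho\ge1$ and $|\theta|\le\frac12$. Then $x_\sigma\ge(1-x^2)/2$ brings $x$ to zero.

*Stage 3: descent of the wall.* This begins with $x\ge0$ and $E\le E_1$. At that moment $a^{8/3}\rho\le2^{5/9}E_1^{8/9}$. For $\rho\le2$ this is immediate. For $\rho>2$ the constraint gives $2<\rho<2R\le2\Gamma/a^2$, so $a^{8/3}\rho<2\Gamma^{4/3}$, which suffices.

Eq. (19) gives $(\ln a^{8/3}V)_\sigma\le\frac43(2-3x)$ and $x_\sigma\ge(1-x^2)(2-3x)$. Thus $a^{8/3}V$ can grow only while $x<2/3$, and its logarithm grows by at most

$$\frac43\int_0^{2/3}\frac{dx}{1-x^2}=\frac23\ln5 .$$

Throughout this stage, therefore,

$$a^{8/3}V\le M\equiv5^{2/3}2^{5/9}E_1^{8/9},\qquad M^3V_0<80/3^8<1/81 .$$

Consider the first moment of the stage at which $V\le V_0$. If the stage began above $V_0$, then $a^2V_0\le(M^3V_0)^{1/4}<1/3$. Integrating Eq. (3) with $a^6\le(M/V)^{9/4}$ gives

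$$(pV_0)^2\le2(E_1V_0)^2+\tfrac85(M^3V_0)^{3/4}<\tfrac2{27}=\tfrac14\kappa^2 .$$

If the stage began with $V\le V_0$, both conclusions follow directly from $E\le E_1$. The state is thus in $\mathcal T$, and by Eq. (21) it reaches $\phi=0$ with $pV_0<\kappa$.

*Stage 4: ascent of the plateau.* Now $p<\kappa/V_0\le P(V_0)$. As in Theorem 1, the solution stays in $\mathcal T$ and bounces infinitely often, while $\phi\to\infty$.

The inequality $X<V/2$, or $x^2<1/3$, can hold only during the single visit to the wall. By Eq. (19), the number of e-folds for which it holds is at most

$$\int_{-1/\sqrt3}^{1/\sqrt3}\frac{dx}{(1-x^2)(2-3|x|)}\le\ln\frac2{2-\sqrt3}<3 .$$

*Universes that inflate.* We now show that the exponent $3/8$ cannot be increased. Start on the wall at a bounce, with

$$b=\pi/2,\qquad x=2/3,\qquad a=a_0=LV_0^{-1/8}.$$

Below, $L$ is large and $V_0$ is small. The positive constants $c$ and $C$ are independent of both, and may change from line to line.

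*Phase I: the wall.* While $V\ge V_0$, Eq. (19) shows that $x\ge2/3$, that $(\ln V)_\sigma\le-8/3$, and that $a^{8/3}V$ does not increase. The quantity

$$Y=a^{8/3}V\Big(\frac{1-x}{1+x}\Big)^{2/3}\quad\text{obeys}\quad(\ln Y)_\sigma=-\Big(\frac83+4x\Big)(k-\theta)\ge-7(k-\theta).$$

As long as $Y\ge e^{-15}Y_{\rm init}$, we have $R/\rho\le CL^{-2}(V_0/V)^{1/4}$. For large $L$ this gives $K>0$ and $\dot b\le-\rho$, so the universe expands. From $\theta^2=(1-R/\rho)(1-K)$ we obtain

$$k-\theta\le\sqrt{V_0/V}+R/\rho+K .$$

The $\sigma$-integrals of the three terms are at most $3/4$, $CL^{-2}$ and $\int_0^{\pi/2}\sin b\,db=1$. Their sum is below 2, so $Y\ge e^{-14}Y_{\rm init}$ and the assumed bound persists. At $V=V_0$ it follows that $1-x\ge c$, and therefore

$$\rho\le CV_0,\qquad cL\le a\sqrt{V_0}\le CL .$$

*Phase II: approach to the minimum.* Rescale lengths so that $V_0=1$, which makes $\rho_c$ large. Fix a small number $\delta>0$, chosen for Phase III. For $\delta\le\rho\le C$ and $a\ge cL$, the equations for $(\phi,\dot\phi)$ converge uniformly, as $L$ and $\rho_c$ grow, to the flat classical equations with $H=\pm\sqrt\rho$.

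Every expanding flat solution has $\rho\to0$. Indeed, $\rho$ decreases, and each ascent beyond $\phi=1$ has bounded length because $\ddot\phi\le-3\sqrt{V(1)}\,\dot\phi$ there. The orbit is thus bounded, and LaSalle's invariance principle applies to $\dot\rho=-3\sqrt\rho\,\dot\phi^2$. By compactness, our solution reaches $\rho=\delta$ in bounded time. It is still expanding, and $cL\le a\le CL$.

*Phase III: recollapse.* While $\rho<\delta$, write $\dot\phi=\sqrt{2\rho}\cos\psi$ and $1-e^{-\sqrt2\phi}=\sqrt\rho\sin\psi$. Then

$$\dot\psi=2-2\sqrt\rho\sin\psi+\tfrac32H\sin2\psi=2+O(\sqrt\rho).$$

The usual averaging over field oscillations [13] is made precise by two relations:

$$\frac d{dt}\Big[b+\tfrac38\rho\sin2\psi\Big]=\frac{\nu R-3\rho}2+O(\rho^{3/2})\le-\frac\rho3,$$

$$\frac d{dt}\Big[\ln(a^3\rho)+\tfrac34H\sin2\psi\Big]=O(\rho).$$

We have used $R\le\rho$ and $\dot H=O(\rho)$, together with $\nu\le11/5$, which holds for large $\rho_c$. Since $|b|\le2\sqrt\delta$, the first relation gives $\int\rho\,dt=O(\sqrt\delta)$. For small $\delta$, the second then keeps $a^3\rho$ within a factor of two of its initial value, which is of order $L^3$.

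Combining this with $\rho\ge a^{-2}$ gives $\rho\ge cL^{-6}$, so the phase lasts at most $CL^6$. At its end $\rho=\delta$ and $a\ge cL$. Hence $H\neq0$ there, and $H<0$ because $\rho$ has been rising. At the first zero of $H$ we had $\rho=R\le CL^{-2}$. Since $|d\rho^{-1/2}/dt|\le3$, the phase lasts at least $cL$.

The final angle $\psi_{\rm out}(L)$, followed continuously from the bounce, therefore lies between $cL-C$ and $CL^6$. It is continuous in $L$, because $\rho$ crosses $\delta$ strictly monotonically at both ends of the phase. For each large $L_1$ there is thus an $L_2$, independent of $\rho_c/V_0$, such that $\psi_{\rm out}$ takes every value modulo $2\pi$ on $[L_1,L_2]$.

*Phase IV: return to the plateau.* Given $N$, choose $\phi_N>\phi_e$ so that the right side of Eq. (16), with $\lambda=V'/V$, exceeds $N$ whenever $\phi_{\max}\ge\phi_N$. The expanding flat solution through $(\phi,\dot\phi)=(\phi_N+1,-2)$ reaches $\rho=\delta$. Its time reverse starts at $\rho=\delta$ with some angle $\psi_N$ and arrives at $(\phi_N+1,2)$.

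Choose $L\in[L_1,L_2]$ with $\psi_{\rm out}=\psi_N$ modulo $2\pi$. For large $L_1$ and $\rho_c$, our solution follows the flat one over this finite time. It reaches a state with

$$\phi>\phi_N,\qquad p>0,\qquad \rho>2,\qquad R<V .$$

This state is untrapped and satisfies Eq. (17). It is not one of the exceptions in Theorem 2(b), because $\rho$ cannot decrease during contraction, whereas the static density is $(1-\nu/6)^{-1}<2$. The solution therefore inflates for at least $N$ e-folds. The displayed conditions are open, so nearby solutions do the same.

Restoring $\rho_c$, we have proved the following.

**Theorem 3.** *Consider the holonomy model with the Starobinsky potential, and let $\mathcal E=\rho_c\,a^3\sqrt\rho$.*

*(a) If $V_0/\rho_c\le(12\Gamma)^{-4}$, and*
$$\mathcal E\le\tfrac1{70}\,(\rho_c/V_0)^{3/8}$$
*at any instant, the universe cycles forever with bounded radius. Over its entire future, $\dot\phi^2<V$ holds for fewer than three e-folds.*

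*(b) For every $N$ there is a constant $C_N$ such that, for all sufficiently small $V_0/\rho_c$, an open set of bounces with $\mathcal E\le C_N(\rho_c/V_0)^{3/8}$ leads to at least $N$ e-folds of inflation.*

At a bounce with $R\ll\rho_c$, the quantity $\mathcal E$ is the volume in units of $2\pi^2\rho_c^{-3/2}$. For $\gamma=0.2375$ one has $\rho_c^{-1/2}\approx0.54\,l_{\rm Pl}$. With the representative value $V_0/\rho_c=4\times10^{-13}$, part (a) excludes inflation after every bounce of volume below $1900\,l_{\rm Pl}^3$.

## VI. Conclusion

We have established when the oscillations of a closed loop quantum universe end, and that inflation follows under explicit conditions. For the quadratic potential this proves the mechanism proposed in Ref. [4], with a lower bound on the number of e-folds.

For the Starobinsky potential, motion on the steep side lowers the required bounce volume from order $\rho_c/V_0$ to order $(\rho_c/V_0)^{3/8}$, and no choice of initial data does better. The cycles studied in Ref. [9] therefore ease the initial-size problem of low-scale inflation but do not remove it.

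These results concern the homogeneous effective equations. The constant in Theorem 3(a) has not been optimized, and part (b) does not say how probable the inflating data are. For unbounded potentials in the holonomy model, we have not followed solutions that climb above $\rho_c/4$. It would be interesting to determine how dissipation [10] and anisotropy change the exponent $3/8$.
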